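\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\can}{\mathrm{can}}

\title[Prescribed singularities and the Miyaoka--Yau equality]
{Ball quotients with prescribed singularities \& the equality case of the Miyaoka--Yau inequality}
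\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that every finite subgroup $G\subseteq \mathrm{GL}_n(\C)$ acts on a smooth compact ball quotient with a fixed point, in such a way that all isotropy representations are restrictions of the given one. As a consequence, in every dimension $n\geq 3$ there are smooth minimal varieties of general type which attain equality in the Miyaoka--Yau inequality and are not ball quotients. For threefolds we determine all possibilities for the local structure of the map to the canonical model. In intermediate Kodaira dimension we prove that the uniformising birational map found by M\"uller need not be a morphism, even on a smooth variety. This answers two questions of M\"uller in all dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth complex projective variety $X$ and an integer $\nu\geq 2$ we write
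\[
\Delta_\nu(X) := 2(\nu+1)\,c_2(X)-\nu\, c_1(X)^2 .
\]
Our starting point is the numerical characterisation of quotients of the complex unit ball $\B^n$, see \cite{Yau77, Miy84}.

\begin{thm*}[Miyaoka, Yau]
Let $X$ be a smooth projective variety of dimension $n\geq 2$. Assume that $K_X$ is ample, or that $n=2$ and $K_X$ is big and nef. Then $\Delta_n(X)\cdot K_X^{n-2}\geq 0$, and
\begin{equation}\label{eq-MY}
\Delta_n(X)\cdot K_X^{n-2}=0
\end{equation}
holds exactly when the universal cover of $X$ is $\B^n$.
\end{thm*}

For a minimal surface of general type, then, \eqref{eq-MY} forces $K_X$ to be ample. In higher dimension the known statements are birational. If $K_X$ is big and nef and \eqref{eq-MY} holds, then the canonical model $X_{\can}$ is a possibly singular ball quotient \cite{GKPT19}. M\"uller extended this to varieties with semiample canonical divisor of any numerical dimension $\nu\geq 2$. He proved \cite[Thm.~B, Cor.~6.4]{Mul26a} that if
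\begin{equation}\label{eq-Muller}
\Delta_\nu(X)\cdot K_X^{k-2}\equiv 0
\end{equation}
for some $2\leq k\leq \nu$, then there is a birational map
\begin{equation}\label{eq-phi}
\varphi\colon X\dashrightarrow (A\times B)/G
\end{equation}
onto a quasi-\'etale quotient of the product of an Abelian variety $A$ and a smooth ball quotient $B$. Moreover, $\varphi$ is an isomorphism over the complement of a closed subset of $X_{\can}=B/G$ of codimension at least $\nu-k+3$. We call any such map a \emph{uniformising map}.

Two things were left undecided. Is there a \emph{smooth} minimal variety of general type which satisfies \eqref{eq-MY} without being a ball quotient \cite[Quest.~7.4]{Mul26a}? And is $\varphi$ always a morphism \cite[Quest.~6.7]{Mul26a}? We answer both questions.

\subsection{Summary of main results}

Everything rests on the following existence theorem. It says that one may prescribe any quotient singularity on a compact ball quotient without creating singularities of an unrelated type elsewhere.

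\begin{mainthm}\label{thm-A}
Let $G$ be a finite group and let $V$ be a faithful complex representation of $G$ of dimension $n\geq 1$. Then $G$ acts on a smooth projective ball quotient $B=\B^n/\Lambda$ in such a way that
\begin{enumerate}
\item some point of $B$ is fixed by all of $G$, and
\item for every $x\in B$, the representations $T_xB$ and $V$ of the stabiliser $G_x$ are isomorphic.
\end{enumerate}
The injectivity radius of $B$ can be taken arbitrarily large.
\end{mainthm}

Our first application shows that each of the conditions \eqref{eq-Muller} is strictly stronger than the next one, already for smooth varieties.

\begin{mainthm}\label{thm-B}
Let $n\geq \nu\geq c\geq 3$ be integers. Then there is a smooth projective variety $X$ of dimension $n$, with $K_X$ semiample of numerical dimension $\nu$, such that
\[
\Delta_\nu(X)\cdot K_X^{j}\equiv 0 \quad\Longleftrightarrow\quad j>\nu-c,
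\]
and such that $X$ contains a copy of $\mP^{c-1}$ on which $K_X$ is trivial.

In particular, for every $n\geq 3$ there is a smooth projective $n$-fold satisfying \eqref{eq-MY} whose canonical divisor is big and nef but not ample.
\end{mainthm}

In dimension three we can say exactly what happens locally.

\begin{mainthm}\label{thm-C}
Let $(T,t)$ be a germ of a normal threefold singularity and let $\rho\colon Z\to T$ be a projective resolution. The following are equivalent.
\begin{enumerate}
\item There is a smooth projective threefold $X$, with $K_X$ big and nef and satisfying \eqref{eq-MY}, such that $\rho$ is isomorphic to the germ of $X\to X_{\can}$ over some point.
\item The germ $(T,t)$ is a cyclic quotient singularity $\frac1r(a_1,a_2,a_3)$ with $\gcd(r,a_1a_2a_3)=1$ and $r\mid a_1+a_2+a_3$, and $\rho$ is crepant.
\end{enumerate}
Furthermore, among threefolds $X$ as in \emph{(1)} the ratio $c_3(X)/c_1(X)^3$ takes infinitely many values, and these accumulate at the value $1/16$ attained by ball quotients.
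\end{mainthm}

Now consider the map \eqref{eq-phi}. If $\nu=n$, then it is the morphism to the canonical model, and if $\nu=2$, then it is an isomorphism. These turn out to be the only cases in which it has to be regular.

\begin{mainthm}\label{thm-D}
Let $n>\nu\geq 3$ be integers. Then there is a smooth projective variety $X$ of dimension $n$, with $K_X$ semiample of numerical dimension $\nu$ and with $\Delta_\nu(X)\cdot K_X^{\nu-2}\equiv 0$, such that no uniformising map of $X$ is a morphism.
\end{mainthm}

These results are narrower in scope than those of \cite{Mul26a}. They show that the known uniformisation theorems cannot be improved, but they contain no new inequality. We also fall short of the strongest conceivable version of Theorem~\ref{thm-B}, in which $X$ would be simply connected; see Question~\ref{ques}.

\subsection{Previous results}

Greb--Kebekus--Peternell--Taji \cite[Thm.~1.2]{GKPT19} proved that the canonical model of a minimal variety of general type satisfying \eqref{eq-MY} is smooth in codimension two and has a quasi-\'etale Galois cover by a smooth ball quotient. M\"uller \cite[Thm.~D]{Mul26a} constructed a log terminal fourfold satisfying \eqref{eq-MY} whose canonical divisor is big and nef but not ample. He starts from an element of order three in an arithmetic lattice. The argument does not exclude two-dimensional components of the fixed locus, which is why the example is not known there to be smooth \cite[Rem.~7.3]{Mul26a}. In \cite{Mul26b} he characterised ball quotients among smooth minimal varieties of general type by the numbers $c_i(X)\cdot K_X^{n-i}$; see Remark~\ref{rem-higher} for the relation with our examples.

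For surfaces, Reid--Stover \cite{RS25} constructed ball quotients with an automorphism of any given prime order whose fixed locus is finite and non-empty. They also pointed out the connection between such constructions and conjugacy separability of torsion elements. Theorem~\ref{thm-A} treats all finite groups in all dimensions.

\subsection{Main techniques and overview}

Section~\ref{sec-prelim} contains two facts on quasi-\'etale quotients and a family of toric resolutions. Theorem~\ref{thm-A} is proved in Section~\ref{sec-A}, Theorems~\ref{thm-B} and~\ref{thm-C} in Section~\ref{sec-BC}, and Theorem~\ref{thm-D} in Section~\ref{sec-D}.

As in \cite[\S 7]{Mul26a}, we adjoin a finite group to a congruence subgroup of the unitary group of a Hermitian lattice. The congruence condition determines the eigenvalues of every torsion element of the resulting group. It does not visibly determine which eigenspace contains the negative direction, and this is what governs the action on the ball. Indeed, a reflection in a hyperplane and a reflection in a point can have the same eigenvalues. We recover the missing sign from the finite places by Hilbert reciprocity. This is the parity constraint familiar from Landherr's classification of Hermitian forms, see \cite[Ch.~10]{Sch85}.

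The crepant resolutions used for Theorem~\ref{thm-B} are known \cite{DH98}, and we globalise them by means of the valuations that Ito--Reid \cite{IR96} attach to group elements. For Theorem~\ref{thm-D} we use a group of order $27$ to build an elliptic fibration with fibres of Kodaira type $IV$. Passing to the relatively minimal model contracts curves that survive in $(A\times B)/G$. The same mechanism is known for Calabi--Yau threefolds obtained from quotients by a group of order three, see \cite{MV96}. Our task is to make it occur over a locus of codimension three while keeping $X$ smooth.

\subsection{Notational conventions}

All varieties are complex. Our references are \cite{KM98} for birational geometry and \cite{Ful93} for toric geometry. For a class $\alpha\in H^{2i}(X,\R)$, the notation $\alpha\equiv 0$ means that $\alpha\cdot L_1\cdots L_{\dim X-i}=0$ for all divisors $L_1,\ldots,L_{\dim X-i}$. We write $\frac1r(a_1,\ldots,a_c)$ both for the representation of $\Z/r$ in which a generator acts with eigenvalues $e^{2\pi i a_1/r},\ldots,e^{2\pi i a_c/r}$ and for the associated quotient singularity. The sum of the coordinates of a vector $v\in\R^c$ is denoted by $|v|$.

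\section{Preliminaries}\label{sec-prelim}

\subsection{Quasi-\'etale quotients}

A smooth ball quotient $B$ of dimension $\nu$ has constant holomorphic sectional curvature, so its Chern classes satisfy the same relations as those of $\mP^\nu$. In other words, the classes
\[
\delta_{\nu,i} := c_i-\binom{\nu+1}{i}\Big(\frac{c_1}{\nu+1}\Big)^{i}
\]
vanish in the real cohomology of $B$. Hence they also vanish on $A\times B$ for any Abelian variety $A$. Note that $\Delta_\nu=2(\nu+1)\delta_{\nu,2}$.

\begin{lem}\label{lem-Chern}
Let a finite group $G$ act on an Abelian variety $A$ and on a smooth ball quotient $B$ of dimension $\nu$. Assume that the action on $B$ is free outside a closed subset of codimension $c\geq 2$, and set $Y:=B/G$. Let $f\colon X\to Y$ be a morphism from a smooth projective variety such that $K_X\sim_\Q f^*K_Y$, and such that $X$ and $(A\times B)/G$ are isomorphic over $Y_{\reg}$. Then $K_X$ is semiample of numerical dimension $\nu$, and
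\[
\delta_{\nu,i}(X)\cdot K_X^j\equiv 0\qquad\text{for all $i$ and all $j>\nu-c$.}
\]
\end{lem}

\begin{proof}
The map $B\to Y$ is quasi-\'etale. So $K_Y$ is ample, which gives the first assertion. By purity, $B\to Y$ is \'etale over $Y_{\reg}$, and $\dim Y_{\sing}\leq \nu-c$.

If $j>\nu-c$, then the intersection of $j$ general members of a very ample system $|mK_Y|$ is contained in $Y_{\reg}$. Thus $m^jK_X^j$ is represented by a compact cycle in $U:=f^{-1}(Y_{\reg})$. On the other hand, $U$ has a finite \'etale cover by an open subset of $A\times B$. Hence $\delta_{\nu,i}(X)$ restricts to zero in $H^{2i}(U,\R)$.
\end{proof}

\begin{lem}\label{lem-unique}
Let $W_1$ and $W_2$ be normal projective varieties, each of which has a finite quasi-\'etale cover by a smooth variety without rational curves. Then any birational map $W_1\dashrightarrow W_2$ that is an isomorphism in codimension one is an isomorphism. In particular, any two uniformising maps of a variety $X$ differ by an isomorphism of their targets.
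\end{lem}

\begin{proof}
Let $U$ be a common smooth open subset of $W_1$ and $W_2$ whose complement has codimension at least two in both. The two given covers are \'etale over $U$. Choose a connected finite \'etale Galois cover $U'\to U$ dominating both, and let $W_i'$ be the normalisation of $W_i$ in $U'$. By purity, $W_i'$ is \'etale over the given cover of $W_i$. So it is smooth and contains no rational curves. By \cite[Cor.~1.5]{KM98}, the birational map $W_1'\dashrightarrow W_2'$ and its inverse are morphisms. They are equivariant for the Galois group and therefore descend.

The target of a uniformising map is equidimensional over $X_{\can}$, and it agrees with $X$ over the complement of a subset of codimension at least two. So any two such targets are isomorphic in codimension one, and the last assertion follows.
\end{proof}

\subsection{Resolving cyclic quotient singularities}

Fix an integer $c\geq 3$ and coprime integers $r\geq 2$ and $a$. We consider the representation $\frac1r(1,\ldots,1,a)$ of dimension $c$. The action is free away from the origin. The quotient is the toric variety of the positive orthant with respect to the lattice
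\[
N:=\Z^c+\Z\cdot\tfrac1r(1,\ldots,1,a).
\]

\begin{defn}
A \emph{chain} for $\frac1r(1,\ldots,1,a)$ is a sequence of pairs of integers
\[
(0,r)=(x_0,y_0),\ (x_1,y_1),\ \ldots,\ (x_k,y_k),\ (x_{k+1},y_{k+1})=(r,0)
\]
such that
\begin{enumerate}
\item $0<x_j,y_j<r$ and $y_j\equiv ax_j \pmod r$ for $1\leq j\leq k$, and
\item $x_{j+1}y_j-x_jy_{j+1}=r$ for $0\leq j\leq k$.
\end{enumerate}
We set $v_j:=\frac1r(x_j,\ldots,x_j,y_j)\in N$. The \emph{fan of the chain} is the subdivision of the orthant with maximal cones
\begin{equation}\label{eq-fan}
\langle e_1,\ldots,e_{c-1},v_k\rangle
\quad\text{and}\quad
\langle e_1,\ldots,\widehat{e_i},\ldots,e_{c-1},v_j,v_{j+1}\rangle,
\end{equation}
where $1\leq i\leq c-1$ and $0\leq j<k$.
\end{defn}

Condition (2) with $j=k$ says that $y_k=1$. Together with the other instances of (2), this shows that the generators of each cone in \eqref{eq-fan} have determinant $\pm1/r$. Since $N$ has covolume $1/r$, the fan is smooth.

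\begin{prop}\label{prop-resolution}
Let a cyclic group $G$ act on a smooth projective variety $B$ of dimension $\nu$, and set $Y:=B/G$. Assume that each connected component of the non-free locus has constant stabiliser, and that this stabiliser acts on the normal spaces by a representation of the form $\frac1r(1,\ldots,1,a)$ as above. For each connected component of $Y_{\sing}$ choose a chain for the corresponding representation.

Then there is a projective resolution $\pi\colon S\to Y$, isomorphic over $Y_{\reg}$, which locally analytically near each singular point is the product of $\C^{\nu-c}$ with the toric resolution given by the chosen chain. The exceptional divisor corresponding to $v_j$ has discrepancy $|v_j|-1$.
\end{prop}

\begin{proof}
Fix a component of $Y_{\sing}$. Let $Z\subseteq B$ be its preimage, and let $H$ be the common stabiliser of the points of $Z$. Near any point of $Z$ there are coordinates $z_1,\ldots,z_\nu$ in which $H$ acts by $\frac1r(1,\ldots,1,a,0,\ldots,0)$.

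Fix $1\leq j\leq k$ and write $(w_1,\ldots,w_\nu):=(v_j,0,\ldots,0)$. Some $h\in H$ acts on $z_i$ by $e^{2\pi i w_i}$. Give $z_i$ the weight $w_i$, and let $\mathcal J_j$ be the ideal generated by all monomials of weight at least $t$, where $t$ is a fixed, sufficiently divisible integer.

This ideal does not depend on the coordinates. Indeed, if $z_i'$ is the $i$-th member of another such system, then all monomials in its Taylor series have weight congruent to $w_i$ modulo $\Z$. As $0\leq w_i<1$, these weights are at least $w_i$. So the local ideals glue to a $G$-invariant coherent ideal sheaf with cosupport $Z$. Its sheaf of invariants $\mathcal I_j\subseteq\mathcal O_Y$ is algebraic by GAGA.

Locally, $\mathcal I_j$ is a monomial ideal in $z_1,\ldots,z_c$ which contains $z_i^{t/w_i}$ for each $i\leq c$. Hence the support function of its Newton polyhedron is
\[
u\longmapsto t\cdot\min_{i\leq c}\frac{u_i}{w_i}
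= tr\cdot\min\Big\{\frac{\min_{i<c}u_i}{x_j},\ \frac{u_c}{y_j}\Big\}.
\]
The slopes $y_j/x_j$ decrease strictly with $j$. It follows that the common domains of linearity of these $k$ functions are exactly the cones \eqref{eq-fan}. Thus the normalised blow-up of $\mathcal I_1\cdots\mathcal I_k$ has the required local form. Performing this construction for all components yields $S$. The discrepancies are given by the usual toric formula.
\end{proof}

\begin{ex}[cf.\ \cite{DH98}]\label{ex-crepant}
Let $r=(c-1)k+1$ with $k\geq 1$, and let $a=r-c+1$. The pairs
\[
(x_j,y_j):=\big(j,\ r-(c-1)j\big),\qquad 0\leq j\leq k,
\]
followed by $(r,0)$, form a chain. Here $|v_j|=1$ for $1\leq j\leq k$, so the resolution is crepant. The divisor of $v_k$ is a smooth complete toric variety of dimension $c-1$ whose fan has $c$ rays, namely the images of $e_1,\ldots,e_{c-1},v_{k-1}$. It is therefore isomorphic to $\mP^{c-1}$.
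\end{ex}

\begin{ex}\label{ex-27}
For $\frac1{27}(1,1,7)$ we have the chain
\[
(0,27),\ (1,7),\ (6,15),\ (5,8),\ (9,9),\ (4,1),\ (27,0).
\]
The numbers $|v_1|,\ldots,|v_5|$ are $\frac13,\,1,\,\frac23,\,1,\,\frac13$. By \eqref{eq-fan}, the divisors of $v_1$, $v_3$ and $v_5$ are pairwise disjoint.
\end{ex}

\section{Prescribing the isotropy: proof of Theorem \ref{thm-A}}\label{sec-A}

Fix a finite group $G$ and a faithful representation $V$ of dimension $n$.

\begin{con}\label{con}
By Brauer's theorem \cite[\S 12.3]{Ser77}, there is a cyclotomic field $L\subseteq\C$ such that $G\subseteq \mathrm{GL}_n(L)$ in a suitable basis of $V$. After enlarging $L$, we may assume that $F:=L\cap\R$ is different from $\Q$. Then $F$ is totally real and $L/F$ is a totally imaginary quadratic extension. Denote by $\sigma_0$ the given real place of $F$.

Averaging the standard Hermitian form on $L^n$ over $G$ gives an invariant form $h_0$ that is positive definite at every real place of $F$. Pick $b\in F$ which is negative at $\sigma_0$ and positive at all other real places, and set
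\[
(Q,h):=(L^n,h_0)\oplus\big(L,\langle b\rangle\big).
\]
We let $G$ act trivially on the second summand. The form $h$ has signature $(n,1)$ at $\sigma_0$ and is positive definite at the other real places. We identify $\B^n$ with the space of negative lines in $Q\otimes_L\C$.

Choose a $G$-stable $\mathcal O_L$-lattice $M\subseteq Q$, and let $\Gamma$ be its group of $\mathcal O_L$-linear isometries. Then $G\subseteq \Gamma$. The form $h$ is anisotropic over $L$, because it is definite at some place. Hence $\Gamma$ is a discrete cocompact subgroup of $\mathrm U(n,1)$, see \cite{BHC62, MT62}.

For an integer $q\geq 3$, let $\Gamma(q)$ be the kernel of the action of $\Gamma$ on $M/qM$. This is a normal subgroup of finite index, and it is torsion-free by Minkowski's lemma. Thus
\[
B_q:=\B^n/\Gamma(q)
\]
is a smooth projective ball quotient on which $G$ acts.
\end{con}

\begin{defn}
Let $H\subseteq G$ be a subgroup. A homomorphism $s\colon H\to\Gamma$ is \emph{standard modulo $q$} if there is an element $\gamma\in\Gamma$ with
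\[
\gamma\, s(g)\,\gamma^{-1}\in g\,\Gamma(q)\qquad\text{for all } g\in H.
\]
\end{defn}

This property depends only on the $\Gamma$-conjugacy class of $s$. If it fails for $q$, then it fails for every multiple of $q$. The key step is the following.

\begin{prop}\label{prop-key}
Assume that $s\colon H\to\Gamma$ is standard modulo every $q\geq 3$. Then at each point of $\B^n$ fixed by $s(H)$, the representation of $H$ on the tangent space is isomorphic to $V|_H$.
\end{prop}

\begin{proof}
Let $Q^H$ and $Q^s$ denote the subspaces of $Q$ fixed pointwise by $H$ and by $s(H)$, respectively. Both are non-degenerate, since $h$ is anisotropic.

\medskip
\emph{Step 1: The finite places.}
Let $p$ be a prime number. For each $m\geq 2$, choose $\gamma_m\in\Gamma$ showing that $s$ is standard modulo $p^m$. The isometry group of $M\otimes_\Z\Z_p$ is compact, so a subsequence of $(\gamma_m)$ converges. Its limit is an $(L\otimes_\Q\Q_p)$-linear isometry $u_p$ of $Q\otimes_\Q\Q_p$ with
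\[
u_p\,s(g)\,u_p^{-1}=g\qquad\text{for all } g\in H.
\]
It follows that $s(g)$ and $g$ have the same trace on the $L$-vector space $Q$. It also follows that $u_p$ maps $Q^s\otimes_\Q\Q_p$ isometrically onto $Q^H\otimes_\Q\Q_p$.

Choose $L$-bases of $Q^s$ and $Q^H$, and let $d\in F^\times$ be the quotient of the two Gram determinants. By what we have just seen, $d$ is a norm from $L\otimes_F F_v$ at every finite place $v$ of $F$.

\medskip
\emph{Step 2: The group $s(H)$ fixes a negative vector.}
At each real place other than $\sigma_0$, both $Q^s$ and $Q^H$ are positive definite. So $d$ is positive there, and hence a local norm. By Hilbert's reciprocity law \cite[\S 71]{OMe63}, the number of places of $F$ at which $d$ is not a local norm from $L$ is even. Therefore $d$ is positive at $\sigma_0$ as well.

Now $Q^H$ contains the summand $(L,\langle b\rangle)$, so it has exactly one negative direction at $\sigma_0$. Its Gram determinant is thus negative at $\sigma_0$, and the same must hold for $Q^s$. Consequently, there is a vector $w\in Q^s\otimes_L\C$ with $h(w,w)<0$.

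\medskip
\emph{Step 3: Conclusion.}
The tangent space of $\B^n$ at the point $[w]$ is $\operatorname{Hom}(\C w,w^\perp)$. As $s(H)$ acts trivially on $\C w$, the character of this representation is
\[
g\longmapsto \operatorname{tr}_Q s(g)-1=\operatorname{tr}_Q g-1=\operatorname{tr}_V g.
\]
This proves the assertion at $[w]$. The fixed locus of $s(H)$ in $\B^n$ is geodesically convex, hence connected, and the tangent representation of a finite group is locally constant along its fixed locus. So the assertion holds at all fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The group $\Gamma$ acts properly and cocompactly on the $\mathrm{CAT}(0)$ space $\B^n$. Hence it has only finitely many conjugacy classes of finite subgroups \cite[Cor.~II.2.8]{BH99}. So, up to conjugacy, there are only finitely many homomorphisms from subgroups of $G$ to $\Gamma$. It follows that there is an integer $q_0\geq 3$ such that any of them which is standard modulo $q_0$ is standard modulo every $q\geq 3$.

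Let $q$ be a multiple of $q_0$ and set $B:=B_q$. The negative line $(L,\langle b\rangle)$ gives a point of $B$ fixed by $G$. This is (1).

For (2), let $x\in B$ and choose a lift $\widetilde x\in\B^n$. For each $g\in G_x$ there is a unique element $s(g)\in g\,\Gamma(q)$ that fixes $\widetilde x$, because $\Gamma(q)$ acts freely. By uniqueness, $s\colon G_x\to\Gamma$ is a homomorphism. It is standard modulo $q$, hence modulo $q_0$, and hence modulo every integer. Proposition~\ref{prop-key} gives $T_xB\cong T_{\widetilde x}\B^n\cong V|_{G_x}$.

Finally, fix $R>0$. By cocompactness, the elements of $\Gamma$ that move some point of $\B^n$ by at most $2R$ form finitely many conjugacy classes. If $q$ is sufficiently divisible, then the normal subgroup $\Gamma(q)$ contains none of these elements apart from the identity. In that case the injectivity radius of $B_q$ is at least $R$.
\end{proof}

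\section{Smooth extremal varieties: proof of Theorems \ref{thm-B} and \ref{thm-C}}\label{sec-BC}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By Dirichlet's theorem there is a prime $r\equiv 1\pmod{c-1}$. Apply Theorem~\ref{thm-A} to $G=\Z/r$ and
\[
V=\tfrac1r(\underbrace{1,\ldots,1}_{c-1},\,r-c+1,\,\underbrace{0,\ldots,0}_{\nu-c}).
\]
Since $r$ is prime, the non-free locus in the resulting ball quotient $B$ is the fixed locus of $G$. It is non-empty and smooth of pure codimension $c$, and $G$ acts on all of its normal spaces by $\frac1r(1,\ldots,1,r-c+1)$. Proposition~\ref{prop-resolution} and Example~\ref{ex-crepant} provide a projective crepant resolution $\pi\colon S\to Y:=B/G$.

Let $A$ be an Abelian variety of dimension $n-\nu$ and set $X:=A\times S$. By Lemma~\ref{lem-Chern}, $K_X$ is semiample of numerical dimension $\nu$, and $\Delta_\nu(X)\cdot K_X^j\equiv 0$ for $j>\nu-c$.

For the converse it suffices to show that $\Delta_\nu(X)\cdot K_X^{\nu-c}\not\equiv 0$. Let $D\subseteq S$ be the exceptional divisor corresponding to $v_k$ over one component of $Y_{\sing}$. By Example~\ref{ex-crepant}, it is a $\mP^{c-1}$-bundle over that component. Let $P$ be a fibre and let $\xi$ be its hyperplane class. Since $P$ is contracted by $\pi$, the divisor $K_S$ is trivial on $P$. By adjunction, $D|_P=-c\,\xi$. Hence
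\[
c(T_S|_P)=(1+\xi)^c(1-c\,\xi)
\quad\text{and}\quad
\Delta_\nu(S)|_P=-(\nu+1)\,c\,(c+1)\,\xi^2 .
\]
The class $(A\times D)\cdot K_X^{\nu-c}$ is a positive multiple of the class of $A\times P$. As $\dim P\geq 2$, we obtain for any ample divisor $H$ on $X$ that
\[
\Delta_\nu(X)\cdot K_X^{\nu-c}\cdot(A\times D)\cdot H^{n-\nu+c-3}<0 .
\]
This proves the first statement. The second is the case $\nu=n$, since then $n-2>\nu-c$.
\end{proof}

\begin{rem}\label{rem-higher}
Take $n=\nu=c$. By Lemma~\ref{lem-Chern}, the variety $X$ satisfies $\delta_{n,i}(X)\cdot K_X^{n-i}=0$ for all $i<n$, but it is not a ball quotient. M\"uller \cite[Thm.~1.1]{Mul26b} proved that these equations for all $i\leq n$ characterise ball quotients among smooth minimal varieties of general type. So the equation with $i=n$ cannot be omitted in any dimension $n\geq 3$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-C}]
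Assume (1). By \cite[Thm.~1.2]{GKPT19}, the variety $X_{\can}$ has isolated quotient singularities. By the basepoint-free theorem, $K_{X_{\can}}$ is Cartier and pulls back to $K_X$. So $\rho$ is crepant, and $(T,t)\cong(\C^3/G,0)$ for a finite group $G\subseteq\mathrm{SL}_3(\C)$ acting freely away from the origin. Such a group is cyclic \cite{KN12}. This gives (2).

\medskip
Assume (2), and apply Theorem~\ref{thm-A} to $V=\frac1r(a_1,a_2,a_3)$. The quotient $Y=B/G$ has finitely many singular points. One of them, say $y_0$, is isomorphic to $(T,t)$, and each of the others is isomorphic to $V/H$ for a subgroup $H\subseteq G\subseteq \mathrm{SL}_3(\C)$. The latter are Gorenstein toric threefolds. Each is the cone over a lattice triangle, and a regular triangulation using all lattice points of this triangle gives a projective crepant resolution.

Let $X\to Y$ be obtained by gluing in $\rho$ at $y_0$ and toric crepant resolutions at the other singular points. This is possible because a crepant resolution is an isomorphism over the smooth locus. The local class groups of the singular points are finite, so each of the local resolutions carries a relatively ample exceptional divisor. Hence $X$ is projective. By Lemma~\ref{lem-Chern}, $K_X$ is big and nef and \eqref{eq-MY} holds. As $X_{\can}=Y$, we obtain (1).

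\medskip
For the last assertion take $V=\frac13(1,1,1)$, and let $m\geq 1$ be the number of fixed points of $G$ in $B$. The crepant resolution $X$ replaces each singular point of $B/G$ by $\mP^2$. Counting topological Euler numbers gives
\[
c_3(X)=\frac{c_3(B)-m}{3}+3m=\frac{c_1(X)^3}{16}+\frac{8m}{3}.
\]
It therefore suffices to show that $m/K_B^3$ can be made arbitrarily small.

Let $R$ be the injectivity radius of $B$. Two distinct fixed points are at distance at least $R$. Otherwise the unique shortest geodesic between them would be fixed pointwise, whereas the fixed points are isolated. So the open balls of radius $R/2$ around the fixed points are embedded and pairwise disjoint. The volume of $B$ is a fixed multiple of $K_B^3$, so $m/K_B^3\to 0$ as $R\to\infty$. By Theorem~\ref{thm-A} we may take $R$ as large as we wish.
\end{proof}

\section{The uniformising map: proof of Theorem \ref{thm-D}}\label{sec-D}

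We first treat the case $n=\nu+1$. Apply Theorem~\ref{thm-A} to $G=\Z/27$ and the $\nu$-dimensional representation
\[
V=\tfrac1{27}(1,1,7,0,\ldots,0).
\]
Let $B$ be the resulting ball quotient and set $Y:=B/G$. The determinant of $V$ is a surjection $G\to\mu_3$. Its kernel $G_0$ has order nine and contains every proper subgroup of $G$. Let $E$ be the elliptic curve with complex multiplication by $\mu_3$, let $g\in G$ act on $E$ by $\det(g)^{-1}$, and set
\[
W:=(E\times B)/G=\big(E\times (B/G_0)\big)/\mu_3 .
\]

\begin{prop}\label{prop-elliptic}
There are a smooth projective variety $X$ and a morphism $f\colon X\to Y$ such that
\begin{enumerate}
\item $X$ and $W$ are isomorphic over $Y_{\reg}$,
\item $K_X\sim_\Q f^*K_Y$, and
\item the birational map $X\dashrightarrow W$ is not a morphism.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The base.}
All non-trivial elements of $G$ have the same fixed subspace in $V$. By Theorem~\ref{thm-A}, the non-free locus in $B$ is therefore smooth of codimension three, with locally constant stabiliser. The stabiliser acts on the normal spaces by
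\[
\tfrac1{27}(1,1,7),\qquad \tfrac19(1,1,7)\qquad\text{or}\qquad\tfrac13(1,1,1),
\]
and the first type does occur. Apply Proposition~\ref{prop-resolution}, using the chain of Example~\ref{ex-27} for the first type and the crepant chains of Example~\ref{ex-crepant} for the other two. We obtain a projective resolution $\pi\colon S\to Y$.

Over the components of the first type, let $D_1\subseteq S$ be the union of the divisors of $v_1$ and $v_5$, and let $D_2$ be the union of the divisors of $v_3$. Then $D_1+D_2$ is a smooth divisor, $D_2\neq\emptyset$, and
\begin{equation}\label{eq-KS}
K_S+\tfrac23D_1+\tfrac13D_2\sim_\Q\pi^*K_Y .
\end{equation}

\medskip
\emph{Step 2: An isotrivial elliptic fibration.}
Let $S'$ be the normalisation of $S$ in the function field of $B/G_0$. It is a Galois cover of $S$ with group $G/G_0\cong\mu_3$, and it is \'etale away from the preimage of the components of the first type.

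Over these components it is locally the toric cover given by the sublattice $N_0:=\{v\in N : |v|\in\Z\}$. Indeed, the class of $v$ in $N/\Z^3=G$ has determinant $e^{2\pi i|v|}$. So $S'\to S$ is branched exactly along the smooth divisor $D_1+D_2$, and $S'$ is smooth. Set
\[
f_1\colon X_1:=(E\times S')/\mu_3\longrightarrow S .
\]
The morphism $S'\to B/G_0$ induces a birational morphism $X_1\to W$, which is an isomorphism over $Y_{\reg}$. The quotient map $E\times S'\to X_1$ is quasi-\'etale, so the Hurwitz formula gives
\begin{equation}\label{eq-KX1}
K_{X_1}\sim_\Q f_1^*\big(K_S+\tfrac23D_1+\tfrac23D_2\big).
\end{equation}

Consider the divisor of $v\in\{v_1,v_3,v_5\}$. The primitive vector of $N_0$ on this ray is $3v$. Hence the class of $v$ acts by $e^{2\pi i/3}$ on a toric coordinate of $S'$ normal to the ramification divisor. It acts on $E$ by $e^{-2\pi i|v|}$, with three fixed points. Locally over $S$, the variety $X_1$ is thus the product of a polydisc and a surface $(E\times\text{disc})/\mu_3$ with three singular points. Their type is $\frac13(1,2)$ over $D_1$, where $|v|=\frac13$, and $\frac13(1,1)$ over $D_2$, where $|v|=\frac23$.

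\medskip
\emph{Step 3: The relatively minimal model.}
Let $X_2\to X_1$ be the blow-up of the reduced singular locus, with induced map $f_2\colon X_2\to S$. For both surface singularities, blowing up the maximal ideal gives the minimal resolution. So $X_2$ is smooth and projective. The blow-up is crepant over $D_1$. Over $D_2$ it has an exceptional divisor $R'$ of discrepancy $-\frac13$, and
\[
f_2^*D_2=3R+R',
\]
where $R$ is the strict transform of $f_1^{-1}(D_2)_{\mathrm{red}}$. Combining this with \eqref{eq-KX1} and \eqref{eq-KS}, we find
\begin{equation}\label{eq-KX2}
K_{X_2}\sim_\Q f_2^*\big(K_S+\tfrac23D_1+\tfrac23D_2\big)-\tfrac13R'
\sim_\Q f_2^*\pi^*K_Y+R .
\end{equation}

The map $R\to D_2$ is a $\mP^1$-bundle with fibres $C\cong E/\mu_3$. We have $R'\cdot C=3$, and therefore $R\cdot C=-1$. By the criterion of Fujiki--Nakano \cite{FN71}, there is a complex manifold $X$ and a morphism $\tau\colon X_2\to X$ which is the blow-up of a submanifold of codimension two and contracts exactly the curves $C$. The map $f_2$ factors through $X$.

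The manifold $X$ is projective. Indeed, let $H$ be ample on $X_2$. Let $R_1,\ldots,R_l$ be the components of $R$, with fibres $C_1,\ldots,C_l$. The divisor $H+\sum_i(H\cdot C_i)R_i$ has degree zero on each $C_i$, so it descends to a line bundle on $X$. This line bundle has positive degree on every component of every fibre of $X\to S$. The fibres are curves, so it is relatively ample.

Let $f\colon X\to S\to Y$ be the composition. Then (1) holds by construction, and (2) follows by pushing \eqref{eq-KX2} forward to $X$. Finally, a curve $C$ is contracted by $\tau$, while the morphism $X_2\to X_1\to W$ maps it onto a fibre $E/\mu_3$ of $W\to Y$. So $X_2\to W$ does not factor through $\tau$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Let $X$ be as in Proposition~\ref{prop-elliptic}, and let $A'$ be an Abelian variety of dimension $n-\nu-1$ with trivial $G$-action. By Lemma~\ref{lem-Chern}, the smooth $n$-fold $A'\times X$ has semiample canonical divisor of numerical dimension $\nu$, and it satisfies $\Delta_\nu\cdot K^{\nu-2}\equiv 0$. The map
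\[
A'\times X\dashrightarrow A'\times W=(A'\times E\times B)/G
\]
is a uniformising map and is not a morphism. By Lemma~\ref{lem-unique}, no other uniformising map is a morphism either.
\end{proof}

For surfaces of general type, equality in the Miyaoka--Yau inequality forces the fundamental group to be infinite. In our examples, the fundamental group of $B/G$ is the quotient of the lattice $\Gamma(q)\rtimes G$ by the subgroup generated by its torsion elements \cite{Arm68}. Our construction gives no way of making this quotient finite.

\begin{ques}\label{ques}
Is there a simply connected smooth projective variety $X$ of dimension $n\geq 3$, with $K_X$ big and nef, which satisfies \eqref{eq-MY}?
\end{ques}

\end{document}
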